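\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\sL{{\mathcal L}} \def\sD{{\mathcal D}} \def\sX{{\mathcal X}}
\def\bB{{\mathbb B}} \def\bD{{\mathbb D}} \def\bR{{\mathbb R}}
\def\E{{\mathbb E}} \def\P{{\mathbb P}} \def\wh{\widehat}

\begin{document}

\title{\Large\bf Time Fractional Poisson Equations:\\
A Short Proof of the Representation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Kim, Kumagai and Wang proved that a general time fractional Poisson
equation on a bounded time interval has a unique solution, and represented it
by a semigroup and a subordinator. We give a short proof in which existence and
uniqueness follow from one identity for the residual of the equation. No earlier
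result on time fractional equations is used. Their density assumption is relaxed
to absolute continuity of the potential measure, which is also necessary. The
theorem on weak solutions is obtained as a corollary. Separately, we give an
elementary derivation of the two-sided estimates of the fundamental solution for
the Caputo derivative.
\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 26A33, 60H30;
Secondary 44A10, 47D06

\medskip\noindent{\bf Keywords and phrases}: time fractional Poisson equation,
subordinator, potential measure, Laplace transform, fundamental solution

\section{Introduction}

Equations with a fractional time derivative describe diffusion that is slowed
down by trapping. A wide class of such derivatives is given by
\[
\partial^w_t u(t)=\frac{d}{dt}\int_0^t w(t-s)\,(u(s)-u(0))\,ds,
\qquad w(t)=\nu(t,\infty),
\]
where $\nu$ is an infinite measure on $(0,\infty)$ with
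$\int(1\wedge s)\,\nu(ds)<\infty$. The weight $w(t)=t^{-\beta}/\Gamma(1-\beta)$
yields the Caputo derivative of order $\beta\in(0,1)$. For the generator $\sL$ of
a semigroup, the time fractional Poisson equation reads
\begin{equation}\label{e:eq}
\partial^w_t u=\sL u+f\quad\text{on }(0,T_0],\qquad u(0)=g.
\end{equation}

For $f=0$ and $T_0=\infty$, this equation is solved by subordination; see Pr\"uss
\cite[Section 4]{P}, Baeumer and Meerschaert \cite{BM}, and Chen \cite{C}. In that
setting the Laplace transform is a standard tool; see also \cite{MT} and
\cite[Theorem 4.3]{BT}. Source terms were treated in \cite{BKM,To} for the Caputo
derivative and in \cite{HKT} for Feller generators on $\bR^d$. The theorem for
general $w$, $\sL$ and $f$ on a bounded interval is due to Chen, Kim, Kumagai and
Wang \cite[Theorem 1.1]{CKKW}. The purpose of this paper is to simplify its proof.

The setting is as follows. Let $S=\{S_r;r\ge0\}$ be the driftless subordinator
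with $S_0=0$ and L\'evy measure $\nu$, so that
\[
\E\big[e^{-\lambda S_r}\big]=e^{-r\phi(\lambda)},\qquad
\phi(\lambda)=\int_0^\infty(1-e^{-\lambda s})\,\nu(ds),
\]
and let $E_t=\inf\{r>0:S_r>t\}$. We assume that
\begin{equation}\label{e:A}
\text{the potential measure }U(ds):=\int_0^\infty\P(S_r\in ds)\,dr
\text{ has a density }G(s).
\end{equation}
In \cite{CKKW}, each $S_r$, $r>0$, is required to have a bounded density
$\bar p(r,\cdot)$, which implies \eqref{e:A}. Let $\{P_r;r\ge0\}$ be a strongly
continuous semigroup on a Banach space $(\bB,\|\cdot\|)$, with generator
$(\sL,\sD(\sL))$ and $M:=\sup_r\|P_r\|<\infty$. Fix $T_0\in(0,\infty)$.

\begin{thm}[{\bf Strong solution}]\label{T:strong}
Let $g\in\sD(\sL)$. Let $f:(0,T_0]\to\bB$ be essentially bounded, with
$f(t)\in\sD(\sL)$ for a.e.\ $t$ and $\int_0^{T_0}\|\sL f(t)\|\,dt<\infty$. Then
\begin{equation}\label{e:u}
u(t):=\E\big[P_{E_t}g\big]
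+\E\left[\int_0^\infty{\bf 1}_{\{S_r<t\}}P_rf(t-S_r)\,dr\right]
\end{equation}
is the unique function from $(0,T_0]$ to $\bB$ with the following properties.
\begin{itemize}
\item[\rm(i)] $u$ is bounded and continuous, and $u(t)\to g$ as $t\to0$.
\item[\rm(ii)] $u(t)\in\sD(\sL)$ for a.e.\ $t$, and
$\int_0^{T_0}\|\sL u(t)\|\,dt<\infty$.
\item[\rm(iii)] For every $t\in(0,T_0]$, with absolutely convergent integrals,
\[
\int_0^t w(t-s)(u(s)-g)\,ds=\int_0^t\big(f(s)+\sL u(s)\big)\,ds.
\]
\end{itemize}
\end{thm}

When the densities $\bar p(r,\cdot)$ exist, Fubini's theorem turns the last term
of \eqref{e:u} into
\begin{equation}\label{e:dens}
\int_0^t\int_0^\infty P_rf(s)\,\bar p(r,t-s)\,dr\,ds.
\end{equation}
Thus Theorem \ref{T:strong} contains \cite[Theorem 1.1]{CKKW}. The next result
contains \cite[Theorem 1.3]{CKKW}, where $\sL$ is the generator of a symmetric
Dirichlet form.

\begin{thm}[{\bf Weak solution}]\label{T:weak}
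Suppose that $\bB$ is a Hilbert space and $\sL$ is self-adjoint. Let $g\in\bB$,
and let $f:(0,T_0]\to\bB$ be essentially bounded. Then \eqref{e:u} is the unique
function that satisfies {\rm(i)} and, for all $t\in(0,T_0]$ and
$\varphi\in\sD(\sL)$,
\begin{equation}\label{e:weak}
\Big\langle\int_0^t w(t-s)(u(s)-g)\,ds,\varphi\Big\rangle
=\int_0^t\big(\langle f(s),\varphi\rangle+\langle u(s),\sL\varphi\rangle\big)\,ds,
\end{equation}
the integrals being absolutely convergent. If moreover $f(t)\in\sD(\sL)$ a.e.\ and
$\sL f$ is essentially bounded, then $\sL u$ is defined and continuous on
$(0,T_0]$.
\end{thm}

The existence proof in \cite{CKKW} combines the homogeneous theorems of
\cite{C,CKKW0}, a formula for the density of $E_t$, the identity $w*G=1$ and an
integration by parts. For uniqueness, the difference of two solutions is continued
to a \emph{solution} on $(0,\infty)$, so that it can be Laplace transformed. This
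requires constructing, solving and estimating a second Poisson equation, whose
source carries the memory of $(0,T_0]$.

We use none of these steps. We extend a solution $v$ \emph{by zero}, and let it
violate the equation after $T_0$. If $\Delta_v$ is the resulting residual in (iii),
and $Qf$ denotes the last term of \eqref{e:u}, then
\[
\int_0^t(v(s)-u(s))\,ds=Q\Delta_v(t).
\]
The right side involves $\Delta_v$ only up to time $t$, so it vanishes for
$t\le T_0$. The computation behind this identity also gives existence. The argument
is close in spirit to the variation of parameters formula for Volterra equations
\cite[Proposition 1.2]{P}, and to Lyubich's uniqueness theorem for $u'=\sL u$ on a
bounded interval (see \cite[Section 4.1]{Pa}). Our comparison and our theorem
numbers refer to the arXiv version of \cite{CKKW}. The lectures \cite{C2} also
credit the theorem to a 2024 paper of Chen, which we were unable to consult.

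Suppose now that $P_r$ has a kernel $p^0(r,x,y)$ on a metric measure space with
metric $\rho$. By \eqref{e:dens}, the fundamental solution of \eqref{e:eq} with
$g=0$ is
\[
q(t,x,y)=\int_0^\infty p^0(r,x,y)\,\bar p(r,t)\,dr.
\]
The third theorem in the introduction of \cite{CKKW}, Theorem 1.4 there, estimates
this kernel. We restate it in scale invariant form.

\begin{thm}\label{T:est}
Let $\phi(\lambda)=\lambda^\beta$ with $0<\beta<1$. Suppose that $d>0$ and
\[
c\,r^{-d/\alpha}F\big(C\rho(x,y)r^{-1/\alpha}\big)\le p^0(r,x,y)
\le C\,r^{-d/\alpha}F\big(c\rho(x,y)r^{-1/\alpha}\big),
\]
where either $F(\xi)=(1+\xi)^{-d-\alpha}$ with $\alpha>0$ (jump case), or
$F(\xi)=\exp(-\xi^{\alpha/(\alpha-1)})$ with $\alpha\ge2$ (diffusion case). Put
$z=\rho(x,y)^\alpha/t^\beta$ and $\tilde q=t^{1-\beta+\beta d/\alpha}q(t,x,y)$.
\begin{itemize}
\item[\rm(a)] If $z\le1$, then $\tilde q$ is comparable to $1$, $\log(2/z)$ or
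$z^{2-d/\alpha}$, according as $d<2\alpha$, $d=2\alpha$ or $d>2\alpha$.
\item[\rm(b)] If $z\ge1$, then $\tilde q\simeq z^{-1-d/\alpha}$ in the jump case,
while in the diffusion case
\[
c\exp\big(-Cz^{1/(\alpha-\beta)}\big)\le\tilde q
\le C\exp\big(-cz^{1/(\alpha-\beta)}\big).
\]
\end{itemize}
\end{thm}

Section \ref{S:2} contains the proofs of Theorems \ref{T:strong} and \ref{T:weak}.
Section \ref{S:3}, which is not needed for them, proves Theorem \ref{T:est}. We do
not revisit the results of \cite[Sections 3 and 4]{CKKW} on conjugate subordinators
and on estimates under weak scaling.

The letters $c$ and $C$ stand for positive constants that may differ at each
occurrence, and $A\simeq B$ means $cB\le A\le CB$. Vector-valued functions are
strongly measurable, and their integrals are Bochner integrals. We choose Borel
versions with separable range; by \eqref{e:A}, the choice does not affect
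\eqref{e:u}.

\section{Strong and weak solutions}\label{S:2}

Let $\sX(\bB)$ be the class of functions $h:(0,\infty)\to\bB$ with
$\int_0^\infty e^{-\lambda t}\|h(t)\|\,dt<\infty$ for all $\lambda>0$. We set $h=0$
on $(-\infty,0]$, and write
\[
\wh h(\lambda)=\int_0^\infty e^{-\lambda t}h(t)\,dt,\qquad
k*h(t)=\int_0^tk(s)h(t-s)\,ds.
\]
The argument $\lambda$ will often be omitted. By Fubini's theorem,
$\wh w=\phi/\lambda$, and for $k\in\sX(\bR)$ and $h\in\sX(\bB)$ the function $k*h$
lies in $\sX(\bB)$ and has transform $\wh k\,\wh h$. We use two textbook facts
\cite[Theorem 1.7.3 and Section 3.1]{ABHN}. First, $\wh h\equiv0$ implies $h=0$
a.e. Second, $\int_0^\infty e^{-ar}P_rg\,dr=(a-\sL)^{-1}g$ for $a>0$ and $g\in\bB$.

We begin with the two terms of \eqref{e:u}. For $h\in\sX(\bB)$, define
\[
Qh(t)=\int_0^\infty\E\big[P_rh(t-S_r)\big]\,dr.
\]
Since $S_r\ge0$,
\begin{equation}\label{e:causal}
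h=0\text{ on }(0,T_0]\quad\Longrightarrow\quad Qh=0\text{ on }(0,T_0].
\end{equation}

\begin{lemma}\label{L:Q}
For $h\in\sX(\bB)$, the integral $Qh(t)$ converges absolutely for a.e.\ $t$,
$Qh\in\sX(\bB)$, and $\wh{Qh}=(\phi-\sL)^{-1}\wh h$. If $h$ is essentially bounded,
then $Qh$ is defined and continuous on $[0,\infty)$, with $Qh(0)=0$.
\end{lemma}

\begin{proof}
The transform of $t\mapsto h(t-S_r)$ is $e^{-\lambda S_r}\wh h$. Hence
\[
\wh{Qh}=\int_0^\infty\E\big[e^{-\lambda S_r}\big]P_r\wh h\,dr
=\int_0^\infty e^{-r\phi}P_r\wh h\,dr=(\phi-\sL)^{-1}\wh h.
\]
The same computation with $M\|h\|$ in place of $P_rh$ gives the finite value
$M\wh{\|h\|}/\phi$. This justifies Fubini's theorem and proves the integrability
assertions.

Suppose that $\|h\|\le K$ a.e. The function $G$ is locally integrable, as
$\wh G=1/\phi$, so $Qh(t)$ converges absolutely for every $t$, and $Qh(0)=0$. For
$t,t'\in[0,T]$ and $N>0$,
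\begin{align*}
\|Qh(t')-Qh(t)\|&\le M\int_0^T\|h(t'-s)-h(t-s)\|\,G(s)\,ds\\
&\le MN\int_0^T\|h(t'-s)-h(t-s)\|\,ds+2MK\int_0^T(G(s)-N)^+\,ds.
\end{align*}
Let $t'\to t$, using the continuity of translations in $L^1$, and then let
$N\to\infty$.
\end{proof}

\begin{lemma}\label{L:g}
For $g\in\bB$, the function $t\mapsto\E[P_{E_t}g]$ is bounded and continuous on
$[0,\infty)$, equals $g$ at $0$, and has transform $\wh w\,(\phi-\sL)^{-1}g$.
\end{lemma}

\begin{proof}
As $\nu$ is infinite, $S$ is almost surely strictly increasing and unbounded. So
$E_t$ is finite and continuous in $t$, $E_0=0$, and $\{E_t>r\}=\{S_r<t\}$. Bounded
convergence gives the first assertions. Let $\tau$ be an independent exponential
time of rate $\lambda$. Then $\P(E_\tau>r)=\P(S_r<\tau)=e^{-r\phi}$, and therefore
\[
\int_0^\infty\lambda e^{-\lambda t}\,\E[P_{E_t}g]\,dt=\E[P_{E_\tau}g]
=\int_0^\infty\phi\,e^{-r\phi}P_rg\,dr=\phi\,(\phi-\sL)^{-1}g.\qedhere
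\]
\end{proof}

Let $\bD$ be the Banach space $\sD(\sL)$ with the graph norm. Since $P_r$ commutes
with $\sL$, it is a uniformly bounded, strongly continuous semigroup on $\bD$ too.
So both lemmas hold in $\bD$. A $\bD$-valued function $h$ that is measurable in
$\bB$ is measurable in $\bD$, because $\sL h=\lim_n n(P_{1/n}h-h)$.

\begin{proof}[{\bf Proof of Theorem \ref{T:strong}}]
Extend $f$ by zero, so that $f\in\sX(\bD)$, and put $u(t)=\E[P_{E_t}g]+Qf(t)$ for
all $t>0$. The two lemmas in $\bD$ give $u\in\sX(\bD)$, and hence (ii). In $\bB$
they give (i) and
\[
(\phi-\sL)\wh u=\wh w\,g+\wh f.
\]
For any $v\in\sX(\bD)$, define the residual
\[
\Delta_v:=w*(v-g)-1*(f+\sL v)\in\sX(\bB).
\]
The bounded operator $\sL:\bD\to\bB$ commutes with the Laplace transform, so
\begin{equation}\label{e:key}
\lambda\,\wh{\Delta_v}=\phi\,\wh v-\wh w\,g-\wh f-\sL\wh v
=(\phi-\sL)(\wh v-\wh u).
\end{equation}

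(a) {\bf (Existence)} Taking $v=u$ in \eqref{e:key} gives $\Delta_u=0$ a.e. Since
$w$ is locally integrable on $[0,\infty)$ and $u-g$ is continuous with limit $0$ at
$0$, the convolution $w*(u-g)$ converges absolutely and is continuous, by dominated
convergence. Thus $\Delta_u$ is continuous and vanishes everywhere. This is (iii).

(b) {\bf (Uniqueness)} Let $v$ satisfy (i)--(iii), and extend it by zero. Then
$v\in\sX(\bD)$ and $\Delta_v=0$ on $(0,T_0]$. By Lemma \ref{L:Q} and
\eqref{e:key}, $Q\Delta_v$ has transform $(\wh v-\wh u)/\lambda$. Hence
\[
1*(v-u)=Q\Delta_v\quad\text{a.e.}
\]
By \eqref{e:causal}, $\int_0^t(v-u)\,ds=0$ for a.e., and so for every,
$t\in(0,T_0]$. As $v-u$ is continuous on $(0,T_0]$, it vanishes there.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:weak}}]
The operator $R=(1-\sL)^{-1}$ is a bounded bijection from $\bB$ onto $\bD$ that
commutes with $P_r$. So Theorem \ref{T:strong} applies to the data $(Rg,Rf)$, and
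their strong solution is $Ru$.

Let $v$ satisfy (i); by the two lemmas, $u$ is such a function. Then $w*(v-g)$
converges absolutely, and $Rv$ satisfies (i) and (ii) with initial value $Rg$.
Write $\varphi=R\eta$ with $\eta\in\bB$. As $R$ and $\sL R=R-1$ are self-adjoint,
$v$ satisfies \eqref{e:weak} if and only if
\[
w*(Rv-Rg)=1*(Rf+\sL Rv)\quad\text{on }(0,T_0].
\]
By Theorem \ref{T:strong}, this holds if and only if $Rv=Ru$, that is, $v=u$.

If $\sL f$ is essentially bounded, then $Qf$ is continuous in $\bD$ by Lemma
\ref{L:Q}. For the other term we use a monotonicity argument familiar from
\cite{VZ}. For $a\ge0$, the function $m_a(t)=\E[e^{-aE_t}]$ is continuous and
non-increasing. Theorem \ref{T:strong} with $\bB=\bR$, $\sL=-a$, $g=1$ and $f=0$
gives
\[
0\le t\,a\,m_a(t)\le a\int_0^tm_a(s)\,ds=w*(1-m_a)(t)\le\int_0^tw(s)\,ds.
\]
So $a\,m_a(t)$ is bounded in $a$, locally uniformly in $t>0$. If $\Pi$ is the
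spectral resolution of $-\sL\ge0$, then
$\E[P_{E_t}g]=\int_{[0,\infty)}m_a(t)\,\Pi(da)g$. This vector therefore lies in
$\bD$ for $t>0$, and is continuous in $\bD$ by dominated convergence.
\end{proof}

\begin{remark}
Condition \eqref{e:A} is necessary for Theorem \ref{T:strong}. Given a Borel set
$A\subset[0,T_0)$ of Lebesgue measure zero, take $\bB=\bR$, $\sL=0$, $g=0$ and
$f(t)={\bf 1}_A(T_0-t)$. Then \eqref{e:u} becomes $u(t)=\int f(t-s)\,U(ds)$. This
vanishes a.e.\ by Fubini's theorem, whereas $u(T_0)=U(A)$. So (i) forces $U(A)=0$,
and $T_0$ is arbitrary.
\end{remark}

\section{Two-sided estimates}\label{S:3}

In this section $\phi(\lambda)=\lambda^\beta$ and $\gamma=1/(1-\beta)$.

\subsection{The density of the stable subordinator}

The characteristic function of $S_r$ has modulus
$\exp(-r|\xi|^\beta\cos(\pi\beta/2))$, so $S_r$ has a bounded continuous density
$\bar p(r,\cdot)$ on $\bR$. Since $S_r/t$ has the law of $S_{rt^{-\beta}}$,
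\begin{equation}\label{e:scale}
t\,\bar p(r,t)=k(rt^{-\beta}),\qquad\text{where }k(s):=\bar p(s,1).
\end{equation}
The following bounds are classical \cite[Section 2.5]{Z}; see
\cite[Theorem 4.4]{CKKW} and \cite{GLT} for more general subordinators. We derive
them from Steutel's integral equation (see \cite[Section 51]{S}), in place of the
unimodality theorems used in \cite{CKKW}.

\begin{lemma}\label{L:k}
For all $s>0$, \ $c\,s\,e^{-Cs^\gamma}\le k(s)\le C\,s\,e^{-cs^\gamma}$.
\end{lemma}

\begin{proof}
We have $t\,\bar p(r,t)=\beta r\,(w*\bar p(r,\cdot))(t)$, because both sides are
continuous in $t$ and have transform $\beta r\lambda^{\beta-1}e^{-r\lambda^\beta}$.
As $w$ decreases, it follows that for every $a>0$,
\begin{equation}\label{e:boot}
\beta r\,w(t)\,\P(S_r\le t)\le t\,\bar p(r,t)
\le\beta r\Big(w(a)+\sup_{[t-a,t]}\bar p(r,\cdot)\int_0^aw(\tau)\,d\tau\Big).
\end{equation}
Taking $r=a=1$ and using \eqref{e:scale}, we see that $k$ is bounded. Thus
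$\bar p(r,t)\le C/t$ for all $r,t>0$. Taking next $r=s$, $t=1$ and $a=1/2$, we get
$k(s)\le Cs$. By the semigroup property and \eqref{e:scale},
\[
k(s)=2\int_0^{1/2}\bar p(s/2,\tau)\,\bar p(s/2,1-\tau)\,d\tau
\le Cs\,\P(S_{s/2}\le1).
\]
Also $k(s)\ge cs\,\P(S_s\le1)$ by \eqref{e:boot}. It remains to estimate
$\P(S_s\le1)$. Markov's inequality with $\lambda=(s/2)^\gamma$ gives
\[
\P(S_s\le1)\le e^{\lambda-s\lambda^\beta}=e^{-(s/2)^\gamma}.
\]
For the lower bound, fix $\varepsilon>0$ with $\P(S_\varepsilon\le1)\ge1/2$, and
let $n=\lceil(s/\varepsilon)^\gamma\rceil$. Then $sn^{\beta-1}\le\varepsilon$, so
independence of increments and scaling give
\[
\P(S_s\le1)\ge\P(S_{s/n}\le1/n)^n=\P(S_{sn^{\beta-1}}\le1)^n\ge2^{-n}.\qedhere
\]
\end{proof}

\subsection{Estimates of the fundamental solution}

\begin{proof}[{\bf Proof of Theorem \ref{T:est}}]
Put $\theta=d/\alpha$ and substitute $r=st^\beta$ in the definition of $q$. By
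\eqref{e:scale} and Lemma \ref{L:k}, $\tilde q$ lies between constant multiples of
two integrals of the form
\[
J(z)=\int_0^\infty s^{1-\theta}F\big(b(z/s)^{1/\alpha}\big)e^{-bs^\gamma}\,ds,
\qquad b>0.
\]
So it suffices to estimate $J$ for each fixed $b$. In both cases
$F(\xi)\le C\xi^{-d-\alpha}$, so for $z>0$ the integrand is at most
\begin{equation}\label{e:int}
Cz^{-1-\theta}s^2e^{-bs^\gamma}.
\end{equation}

(a) Let $z\le1$. On $(z,2)$ the integrand is comparable to $s^{1-\theta}$. If
$z>0$, then by \eqref{e:int} the interval $(0,z)$ contributes at most
$Cz^{2-\theta}\simeq\int_z^{2z}s^{1-\theta}\,ds$. The interval $(2,\infty)$
contributes at most $C\simeq\int_1^2s^{1-\theta}\,ds$. Hence
$J(z)\simeq\int_z^2s^{1-\theta}\,ds$, which gives the three stated cases.

(b) Let $z\ge1$. In the jump case the integrand is comparable to \eqref{e:int} for
$s\le1$, and bounded by it for all $s$. Thus $J(z)\simeq z^{-1-\theta}$.

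In the diffusion case put $n=z^{1/(\alpha-\beta)}\ge1$ and $s=n^{1-\beta}\sigma$.
Then
\[
J(z)=n^{(1-\beta)(2-\theta)}\int_0^\infty\sigma^{1-\theta}e^{-n\psi(\sigma)}\,d\sigma,
\qquad\psi(\sigma)=b\sigma^\gamma+(b^\alpha/\sigma)^{1/(\alpha-1)}.
\]
The interval $[1,2]$ contributes at least $ce^{-Cn}$ to the last integral. Since
$\inf\psi>0$ and $n\psi\ge\frac12(n\inf\psi+\psi)$, the whole integral is at most
$Ce^{-cn}$. The power of $n$ is absorbed by changing the constants.
\end{proof}

\end{document}
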